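\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\orot}{\mathcal{R}}
\newcommand{\aiso}{\mathcal{A}_{\mathrm{iso}}}
\newcommand{\alin}{\mathcal{A}_{\mathrm{iso}}^{\mathrm{lin}}}
\newcommand{\adet}{\mathcal{A}_{\det}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\EV}{E^{\mathrm{VK}}}
\newcommand{\JV}{J^{\mathrm{VK}}}
\newcommand{\EK}{E^{\mathrm{K}}}
\newcommand{\JK}{J^{\mathrm{K}}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\varepsilon}
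\newcommand{\step}[1]{\smallskip\textbf{Step #1.}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}

\title{A sharp criterion for the Von K\'arm\'an regime of thin plates\\ under Neumann boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We determine the dead loads under which a simply connected free plate of thickness $h$ is described by the Von K\'arm\'an model. Two stability conditions, one for the Kirchhoff energy and one for its linearization, are known to be jointly sufficient. We prove that, for compatible loads, the second implies the first, and that the energy scaling is decided by a Rayleigh quotient $\Lambda$ over developable functions. The elastic energy of quasi-minimizers is $O(h^4)$ if $\Lambda<1$ and is of order $h^2$ if $\Lambda>1$. If $\Lambda=1$ it is $o(h^2)$ and, for a positive Poisson ratio, much larger than $h^4$. For these materials the condition $\Lambda<1$ is therefore necessary and sufficient. An example with zero Poisson ratio shows that, in general, the elastic moduli do not determine what happens for $\Lambda=1$.

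\medskip
\noindent\textbf{Keywords}: Dimension reduction $\cdot$ Thin plates $\cdot$ Buckling $\cdot$ Developable surfaces $\cdot$ $\Gamma$-convergence

\noindent\textbf{AMS Classification}: 74K20 $\cdot$ 74B20 $\cdot$ 74G60 $\cdot$ 49J45

\section{Introduction}

The place of the classical plate theories within three-dimensional nonlinear elasticity was established by Friesecke, James and M\"uller \cite{FJM02,FJM06}. As the thickness $h$ tends to zero, deformations with elastic energy per unit volume of order $h^2$ are governed by the Kirchhoff model, and those with energy of order $h^4$ by the Von K\'arm\'an model. In between, the Von K\'arm\'an model holds with a linearized isometry constraint. To use this hierarchy one has to know which scaling a given load produces. For in-plane forces of order $h^2$ dimensional analysis gives no answer, because their work is comparable with the elastic energy in all three regimes.

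Lecumberry and M\"uller \cite{LM} studied this question for partially clamped plates. They proved that the Von K\'arm\'an model is valid if the flat state is stable both for the Kirchhoff energy and for the constrained Von K\'arm\'an energy. Tolotti \cite{T} extended their result to free plates and to forces of arbitrary direction, by means of the optimal rotations of Maor and Mora \cite{MM}. Following \cite{T}, we call the two stability conditions (S1) and (S2). It is also shown in \cite{T} that (S1) forces a compatibility condition (C) on the direction of the load, and that it implies (S2) for every smaller multiple of the load. If (S2) fails, then the Von K\'arm\'an energy is unbounded from below for every larger multiple. Existence and unboundedness results for this energy under specific boundary tractions are due to Maddalena, Percivale and Tomarelli \cite{MPT}.

Two questions remain. Condition (S1) concerns the global minimizers of a non-convex problem over all isometric immersions, and one would like to know whether it is really needed. Moreover, the results above do not describe the critical load itself, so they do not provide a necessary and sufficient condition.

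We answer both questions in the setting of \cite{T}. To each load we associate a number $\Lambda\in[0,+\infty]$, which is smaller than $1$ exactly when (C) and (S2) hold. Quasi-minimizers then behave as follows (Theorem~\ref{t:main}):
\begin{itemize}
\item if $\Lambda<1$, they converge to minimizers of the Von K\'arm\'an energy, with no further stability assumption;
\item if $\Lambda=1$, their elastic energy is $o(h^2)$, and it is much larger than $h^4$ if the Poisson ratio is positive;
\item if $\Lambda>1$, they converge to non-rigid minimizers of the Kirchhoff energy.
\end{itemize}
This holds on every simply connected Lipschitz domain; the condition on the boundary that \cite{T} takes from \cite{H} is not needed. It is natural to ask whether $\Lambda<1$ is necessary for every material. We show that it is not. It is, however, necessary and sufficient for the model to be valid for all energy densities with prescribed elastic moduli (Theorem~\ref{t:material} and Corollary~\ref{c:iff}).

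The first ingredient is an exact identity. It is well known that each Cartesian component of an isometric immersion is developable. We observe that the total Kirchhoff energy is the sum of the linearized energies of the three components of the displacement. Consequently the nonlinear and the linearized buckling loads coincide (Theorem~\ref{t:S1}). The second ingredient is that, for a positive Poisson ratio, a non-affine developable function cannot satisfy the boundary conditions of a free plate. The mechanism is the classical anticlastic boundary layer, which goes back to Lamb \cite{Lamb} (see also \cite{ESK}). We prove this rigidity statement for $W^{2,2}$ functions on Lipschitz domains, by a blow-up at the endpoint of a suitable ruling.

Section~\ref{s:not} contains the setting and the statements. Theorem~\ref{t:S1} is proved in Section~\ref{s:stab}, Theorems~\ref{t:main} and~\ref{t:inf} in Sections~\ref{s:scal} and~\ref{s:crit}, and Theorem~\ref{t:material} in Section~\ref{s:mat}. The results that we quote are stated in Appendix~\ref{a:known}, and the properties of optimal rotations that we need are derived in Appendix~\ref{a:rot}.

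\section{Notations and main results}\label{s:not}

\subsection{Notations and functional setting}

Let $S\subset\R^2$ be a bounded, simply connected Lipschitz domain, $I=(-\frac12,\frac12)$ and $\Omega=S\times I$. We identify $\R^2$ with $\R^2\times\{0\}$. Points of $S$ are denoted by $x$, the symbol $\nabla$ is the gradient in $x$, and a prime denotes the planar part of a vector or a matrix. A \emph{chord} is an open segment contained in $S$ with both endpoints on $\partial S$.

A Borel function $W\colon\R^{3\times3}\to[0,+\infty]$ is \emph{admissible} if it is frame indifferent, vanishes on $\SO(3)$, is $C^2$ near $\SO(3)$, and satisfies $W\ge c\dist^2(\cdot,\SO(3))$ for some $c>0$. We set
\[
Q=D^2W(\Id),\qquad \bar Q(A)=\min_{a\in\R^3}Q(A+a\otimes e_3+e_3\otimes a)\quad\text{for }A\in\R^{2\times2},
\]
and we write $\bar Q(\cdot,\cdot)$ for the associated symmetric bilinear form.

The load is $h^2f$, where $f\in L^2(S;\R^3)$ is not identically zero and $\int_Sf=0$. Let
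\[
F(R)=\int_Sf\cdot Rx,\qquad m=\max_{\SO(3)}F,\qquad \orot=\{R\in\SO(3):F(R)=m\}.
\]
The elements of $\orot$ are the optimal rotations. After rotating the load and the deformations, \emph{we always assume that $\Id\in\orot$}. For $y\in W^{1,2}(\Omega;\R^3)$ and $\nabla_hy=(\nabla y,\frac1h\partial_3y)$ we define
\[
E_h(y)=\int_\Omega W(\nabla_hy),\qquad J_h(y)=E_h(y)-h^2\int_\Omega f\cdot y+h^2m .
\]
A sequence $(y_h)$ is \emph{quasi-minimizing} if $J_h(y_h)=\inf J_h+o(h^4)$. We say that \emph{the Von K\'arm\'an regime is valid} if $E_h(y_h)=O(h^4)$ for every quasi-minimizing sequence.

Let $\aiso$ be the set of $y\in W^{2,2}(S;\R^3)$ with $\nabla y^T\nabla y=\Id$. For such a map, let $\nu=\partial_1y\wedge\partial_2y$, $\II_{ij}=\partial_{ij}y\cdot\nu$, and
\[
\EK(y)=\frac1{24}\int_S\bar Q(\II),\qquad \JK(y)=\EK(y)-\int_Sf\cdot y+m .
\]
For $u\in W^{1,2}(S;\R^2)$ and $v\in W^{2,2}(S)$ we set $\cE(u,v)=\sym\nabla u+\frac12\nabla v\otimes\nabla v$ and
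\[
\cB(v)=\frac1{24}\int_S\bar Q(\nabla^2v),\qquad \EV(u,v)=\frac12\int_S\bar Q(\cE(u,v))+\cB(v).
\]
We denote by $\alin$ the set of pairs with $\cE(u,v)=0$, and by $\adet$ the set of $v\in W^{2,2}(S)$ with $\det\nabla^2v=0$. The compatibility condition of \cite{T} is
\begin{equation}\label{C}
f\cdot Re_3=0\quad\text{for every }R\in\orot.\tag{C}
\end{equation}
Under \eqref{C} the load is planar, and we set $\JV(u,v)=\EV(u,v)-\int_Sf\cdot u$. The stability conditions are the following.
\begin{enumerate}[(S1)]
\item $\JK\ge0$ on $\aiso$, and $\JK(y)=0$ only if $y$ is a rigid motion.
\item $\JV\ge0$ on $\alin$, and on this set $\JV(u,v)=0$ only if $v$ is affine.
\end{enumerate}

\begin{remark}\label{r:tilt}
The constant $m$ gives zero energy to the optimal rigid motions; (S1) has to be read with this normalization. In \cite{T} the Von K\'arm\'an functional is $\EV(u,v)-\int_Sf\cdot R(u+vAe_3+A^2x)$, where $R\in\orot$ and $A$ ranges over a space of skew matrices. Under \eqref{C} these two variables are redundant. Indeed, for $b\in\R^2$ the transformation
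\begin{equation}\label{tilt}
\hat u=u-vb-\tfrac12(b\cdot x)b,\qquad \hat v=v+b\cdot x
\end{equation}
preserves $\cE$ and $\cB$. By Lemma~\ref{l:rot}, with the matrix $M\ge0$ defined there and $b=-Ae_3$, the functional of \cite{T} equals $\JV(\hat u,\hat v)+\frac12Mb\cdot b+mA_{12}^2$. Hence it has the same infimum as $\JV$ and leads to the same condition (S2).
\end{remark}

\subsection{Main results}

We define
\[
\Lambda=\sup\Big\{\int_Sf\cdot u:\ (u,v)\in\alin,\ \cB(v)\le1\Big\}\ \text{ if \eqref{C} holds},\qquad \Lambda=+\infty\ \text{ otherwise}.
\]
This number depends only on $S$, $\bar Q$ and $f$, and it is positively $1$-homogeneous in $f$. By Lemma~\ref{l:Lambda}, we have $\Lambda<1$ if and only if \eqref{C} and (S2) hold.

\begin{teo}\label{t:S1}
Condition {\rm(S1)} holds if and only if $\Lambda\le1$, and $\inf\JK<0$ if $\Lambda>1$. In particular, \eqref{C} and {\rm(S2)} imply {\rm(S1)}.
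\end{teo}

At the critical load we will use the condition
\begin{equation}\label{P}
\bar Q(a\otimes a,b\otimes b)>0\quad\text{for all unit vectors }a,b\in\R^2.\tag{P}
\end{equation}
For an isotropic material with Lam\'e constants $\lambda,\mu$, the left-hand side is $2\mu(a\cdot b)^2+\frac{2\mu\lambda}{2\mu+\lambda}$. In this case \eqref{P} means that the Poisson ratio is positive.

Our main result improves \cite[Theorem 2.2]{T}, which assumes both (S1) and (S2).

\begin{teo}\label{t:main}
Let $(y_h)$ be a quasi-minimizing sequence.
\begin{enumerate}[\rm(i)]
\item If $\Lambda<1$, then $E_h(y_h)=O(h^4)$. Up to a subsequence, there are $R_h\in\SO(3)$ with $\dist(R_h,\orot)=o(h)$ and $c_h\in\R^3$ such that $\tilde y_h=R_h^Ty_h+c_h$ satisfies
\[
\frac1{h^2}\int_I(\tilde y_h'-x)\,dx_3\rightharpoonup u,\qquad \frac1h\int_I\tilde y_{h,3}\,dx_3\to v\qquad\text{in }W^{1,2}(S),
\]
where $(u,v)$ minimizes $\JV$. Moreover, $h^{-4}J_h(y_h)\to\min\JV$.
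\item If $\Lambda=1$, then $E_h(y_h)=o(h^2)$. If in addition \eqref{P} holds, then $h^{-4}E_h(y_h)\to+\infty$.
\item If $\Lambda>1$, then $ch^2\le E_h(y_h)\le Ch^2$ for small $h$, with $c>0$. Up to translations and a subsequence, $y_h$ converges in $W^{1,2}(\Omega;\R^3)$ to a non-rigid minimizer of $\JK$.
\end{enumerate}
\end{teo}

The new part of the next statement is the case $\Lambda=1$, which is the case $\eps=0$ left open in \cite[Theorem 2.4]{T}.

\begin{teo}\label{t:inf}
Assume \eqref{C}. If $\Lambda<1$, then $\JV$ attains its minimum. If $\Lambda>1$, or if $\Lambda=1$ and \eqref{P} holds, then $\inf\JV=-\infty$.
\end{teo}

Condition \eqref{P} cannot be removed from either theorem.

\begin{teo}\label{t:material}
\begin{enumerate}[\rm(i)]
\item If $\Lambda=1$, there is an admissible density with the same form $Q$ for which the elastic energy of every quasi-minimizing sequence, divided by $h^4$, tends to $+\infty$.
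\item There are a smooth load on a square and an isotropic admissible density with zero Poisson ratio such that $\Lambda=1$ and all the conclusions of Theorem~\ref{t:main}{\rm(i)} hold.
\end{enumerate}
\end{teo}

Combining Theorems~\ref{t:main} and~\ref{t:material}(i), we obtain the criterion.

\begin{cor}\label{c:iff}
If \eqref{P} holds, the Von K\'arm\'an regime is valid if and only if \eqref{C} and {\rm(S2)} hold. For an arbitrary form $Q$, these two conditions hold if and only if the regime is valid for every admissible density with Hessian $Q$ at the identity.
\end{cor}

\section{Comparison of the stability conditions}\label{s:stab}

This section contains the proof of Theorem~\ref{t:S1}. Assume for the moment \eqref{C}. By Lemma~\ref{l:rot}, the functional $\varphi\mapsto\int_Sf\cdot\varphi$ vanishes on planar infinitesimal rigid motions. By Korn's inequality we may therefore fix $\sigma\in L^2(S;\R^{2\times2}_{\sym})$ such that
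\[
\int_Sf\cdot\varphi=\int_S\sigma:\nabla\varphi\qquad\text{for every }\varphi\in W^{1,2}(S;\R^2).
\]
In particular $\int_S\sigma=M$. On $W^{2,2}(S)$ we introduce the quadratic forms
\[
\cL(v)=-\frac12\int_S\sigma\nabla v\cdot\nabla v,\qquad q(v)=\cB(v)-\cL(v).
\]
The form $\cL$ is continuous on $W^{1,4}(S)$, hence weakly continuous on $W^{2,2}(S)$. We have
\begin{equation}\label{split}
\int_Sf\cdot u=\cL(v)+\int_S\sigma:\cE(u,v).
\end{equation}
Thus $\JV(u,v)=q(v)$ on $\alin$ and, by Theorem~\ref{t:dev}(a), $\Lambda=\sup\{\cL(v):v\in\adet,\ \cB(v)\le1\}$.

\begin{lemma}\label{l:Lambda}
Assume \eqref{C}. Then $\Lambda$ is finite and $\cL\le\Lambda\cB$ on $\adet$. If $\Lambda>0$, there is $v\in\adet$ with $\cB(v)=1$ and $\cL(v)=\Lambda$. In particular, {\rm(S2)} is equivalent to $\Lambda<1$.
\end{lemma}

\begin{proof}
Write $v=\tilde v+b\cdot x+c$, where $\tilde v$ and $\nabla\tilde v$ have zero mean. Then
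\[
\cL(v)=\cL(\tilde v)-\int_S(f\cdot b)\tilde v-\frac12Mb\cdot b .
\]
By Lemma~\ref{l:rot}, this is unchanged if we take $c=0$ and project $b$ onto the range of $M$. After this reduction, $\cL(v)\le C\cB(v)-c_0|b|^2$ with $c_0>0$. Hence there is a maximizing sequence that is bounded in $W^{2,2}(S)$. The set $\adet$ is weakly closed, by the weak continuity of the determinant in the sense of distributions, so the supremum is attained. The remaining claims follow from homogeneity and from the fact that $\cL\le0$ on affine functions.
\end{proof}

The following identity is the basis of the paper.

\begin{prop}\label{p:id}
Assume \eqref{C}. Let $y\in\aiso$ and $w=y-x$. Then $w_1,w_2,w_3\in\adet$ and
\[
\EK(y)=\sum_{k=1}^3\cB(w_k),\qquad \JK(y)=\sum_{k=1}^3q(w_k).
\]
In particular, $\JK(y)\ge(1-\Lambda)\EK(y)$.
\end{prop}

\begin{proof}
By Theorem~\ref{t:dev}(b) we have $\nabla^2w_k=\nu_k\II$ and $\det\II=0$. Hence $w_k\in\adet$ and, since $|\nu|=1$, $\sum_k\bar Q(\nabla^2w_k)=\bar Q(\II)$. The isometry constraint reads
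\begin{equation}\label{iso}
\sym\nabla w'=-\frac12\sum_{k=1}^3\nabla w_k\otimes\nabla w_k .
\end{equation}
Since $f$ is planar, $\int_Sf\cdot y-m=\int_S\sigma:\nabla w'=\sum_k\cL(w_k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:S1}]
\textbf{Step 1.} Let $\Lambda\le1$, so that $q\ge0$ on $\adet$. Proposition~\ref{p:id} gives $\JK\ge0$. Suppose that $\JK(y)=0$ and that the set $X=\{\II\ne0\}$ has positive measure. Consider the linear space
\[
V=\{z\in W^{2,2}(S):\nabla^2z=\phi\,\II\text{ for some measurable }\phi\colon S\to\R\}\subset\adet .
\]
Since $q\ge0$ on $V$, the set $Z=\{z\in V:q(z)=0\}$ is a linear space. It contains $w_1,w_2,w_3$ and the constants. On $Z$ we have $\|z\|_{W^{2,2}}\le C\|z\|_{W^{1,4}}$, so $\dim Z<\infty$ by the compactness of the embedding. We reach a contradiction by constructing infinitely many independent elements of $Z$.

Let $x_1$ be a point of density one of $X$. By Theorem~\ref{t:dev}(c), it lies on a chord $\ell_1$ on which $\nabla y$ is constant. The vector $\nu(x_1)$ is not in the range of $\nabla w(x_1)$. Indeed, $\nu=\nabla y\,\xi-\xi$ with $\xi\in\R^2$ would give $|\xi|^2=|\nabla y\,\xi-\nu|^2=|\xi|^2+1$. Hence there is $a_1\in\R^3$ with $a_1^T\nabla w(x_1)=0$ and $a_1\cdot\nu(x_1)\ne0$. The function $z=a_1\cdot(w-w(x_1))$ belongs to $Z$, and it vanishes on $\ell_1$ together with its gradient.

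As $S$ is simply connected, $\ell_1$ divides it into two components $S^\pm$. The functions $z\chi_{S^\pm}$ belong to $V$, and $q(z\chi_{S^+})+q(z\chi_{S^-})=q(z)=0$. Therefore $z_1=z\chi_{S^+}\in Z$. Its Hessian is $\phi_1\II$, where $\phi_1=(a_1\cdot\nu)\chi_{S^+}$ is continuous outside $\ell_1$ and has a non-zero jump across $\ell_1$ at $x_1$.

We repeat the construction at density points $x_j\notin\ell_1\cup\dots\cup\ell_{j-1}$ of $X$. If $z_j$ were a linear combination of $z_1,\dots,z_{j-1}$, then $\phi_j$ would agree a.e.\ on $X$ with a function that is continuous at $x_j$. This is impossible, because $X$ has density one at $x_j$. Thus $\dim Z=\infty$, a contradiction. We conclude that $\II=0$, and (S1) holds.

\step2 Assume \eqref{C} and $\Lambda>1$, and take $v\in\adet$ with $q(v)<0$. By Theorem~\ref{t:dev}(d), there is $y_\eps\in\aiso$ with second fundamental form $\eps\nabla^2v$. By Poincar\'e's inequality we may assume, after a rigid motion, that $w_\eps=y_\eps-x$ is $O(\eps)$ in $W^{2,2}$. Then $\nu_\eps\to e_3$ in measure, so that
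\[
\eps^{-1}\nabla^2w_{\eps,k}=\nu_{\eps,k}\nabla^2v\to\delta_{k3}\nabla^2v\quad\text{in }L^2 .
\]
Along a subsequence, $w_\eps/\eps$ converges in $W^{2,2}$ to a map $w$, and $\sym\nabla w'=0$ by \eqref{iso}. Hence $w=ve_3+Ax+c$, with $A\in\R^{3\times3}$ skew. Replacing $y_\eps$ by $e^{-\eps A}y_\eps$, we may assume that $A=0$. Proposition~\ref{p:id} now gives $\eps^{-2}\JK(y_\eps)\to q(v)<0$.

\step3 Assume that \eqref{C} fails (this case is \cite[Theorem 2.1]{T}, on a more regular domain). Take $R\in\orot$ such that $g=f\cdot Re_3$ is not zero. The Fourier transform of $g\chi_S$ does not vanish identically. Hence $\int_Sg\,\psi(\xi\cdot x)>0$ for some unit vector $\xi$ and some trigonometric function $\psi$. The cylinders
\[
y_\eps(x)=R\Big(x+\xi\int_0^{\xi\cdot x}\big(\sqrt{1-\eps^2\psi'(t)^2}-1\big)\,dt+\eps\psi(\xi\cdot x)e_3\Big)
\]
belong to $\aiso$, and $\JK(y_\eps)=-\eps\int_Sg\,\psi(\xi\cdot x)+O(\eps^2)<0$ for small $\eps>0$.
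\end{proof}

\section{Energy scaling of quasi-minimizers}\label{s:scal}

Here we prove Theorem~\ref{t:main}, except for the last claim in (ii). The separate treatment of the three regimes follows \cite{LM,T}. By Theorem~\ref{t:FJM}(a) and Poincar\'e's inequality,
\begin{equation}\label{apriori}
J_h(y)\ge E_h(y)-ChE_h(y)^{1/2}.
\end{equation}
Optimal rigid motions show that $\inf J_h\le0$. Thus quasi-minimizing sequences exist, and they satisfy $J_h(y_h)\le o(h^4)$ and $E_h(y_h)\le Ch^2$. We denote by $U_\theta$ the rotation by the angle $\theta$ about $e_3$.

\begin{lemma}\label{l:exp}
Assume \eqref{C}. Let either $D_h=h^4$ or $h^4\ll D_h\ll h^2$, and set $\eps_h=\sqrt{D_h}/h$. Suppose that $E_h(y_h)\le CD_h$ and $J_h(y_h)\le CD_h$. Then the conclusions of Theorem~\ref{t:FJM}{\rm(c)} hold with $R_h=P_hU_{\theta_h}$, where $P_h\in\orot$ and $\theta_h\to0$, and
\begin{equation}\label{exp}
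\frac{J_h(y_h)}{D_h}=\frac{E_h(y_h)}{D_h}-\int_Sf\cdot u+m\,\frac{1-\cos\theta_h}{\eps_h^2}+o(1).
\end{equation}
In particular, $\liminf J_h(y_h)/D_h\ge\JV(u,v)$ along the subsequence.
\end{lemma}

\begin{proof}
Let $R_h,u_h,v_h$ be given by Theorem~\ref{t:FJM}(c). Let $P_h$ be a point of $\orot$ closest to $R_h$, and $d_h=|R_h-P_h|$. By \eqref{C} we have $\|f\cdot R_he_3\|_{L^2}\le Cd_h$. Hence, by Lemma~\ref{l:rot},
\[
C\eps_h^2\ge m-\int_\Omega f\cdot y_h=m-F(R_h)-\int_Sf\cdot R_h(\eps_h^2u_h+\eps_hv_he_3)\ge cd_h^2-C\eps_h^2-C\eps_hd_h .
\]
It follows that $d_h=O(\eps_h)$. Using local coordinates on $\SO(3)$, we can write $R_h=P_hU_{\theta_h}e^{\eps_hA_h}$, where $\theta_h=O(\eps_h)$, $A_h=e_3\otimes b_h-b_h\otimes e_3$, and $b_h\to b$ in $\R^2$ along a subsequence. In $W^{1,2}(S)$ we have
\[
e^{\eps_hA_h}(x+\eps_h^2u_h+\eps_hv_he_3)=x+\eps_h^2\big(u_h-v_hb_h-\tfrac12(b_h\cdot x)b_h\big)+\eps_h(v_h+b_h\cdot x)e_3+O(\eps_h^3).
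\]
So replacing $R_h$ by $P_hU_{\theta_h}$ only changes the limit displacements by the transformation \eqref{tilt}, which preserves $\cE$ and $\cB$. We make this replacement and rename the displacements. Since $P_h^Tf=f$ is planar and $F(U_\theta)=m\cos\theta$, we obtain
\[
\int_\Omega f\cdot y_h=m\cos\theta_h+\eps_h^2\int_Sf\cdot U_{\theta_h}u_h ,
\]
and \eqref{exp} follows.
\end{proof}

\begin{lemma}\label{l:conv}
Assume \eqref{C}. Then $\limsup h^{-4}\inf J_h\le\inf\JV$. If a quasi-minimizing sequence satisfies $E_h(y_h)\le Ch^4$ along a subsequence, then the conclusions of Theorem~\ref{t:main}{\rm(i)} hold along a further subsequence.
\end{lemma}

\begin{proof}
Since $f$ is planar, the recovery sequence $(\hat y_h)$ for a pair $(u,v)$ in Theorem~\ref{t:FJM}(d) satisfies $h^{-4}J_h(\hat y_h)\to\JV(u,v)$. This proves the first claim. For the second one, Lemma~\ref{l:exp} with $D_h=h^4$ gives a pair $(u,v)$ such that
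\[
\inf\JV\ge\limsup\frac{J_h(y_h)}{h^4}\ge\JV(u,v)+m\limsup\frac{1-\cos\theta_h}{h^2}.
\]
Since $m>0$, the pair $(u,v)$ is a minimizer and $\theta_h=o(h)$. The convergence of $h^{-4}J_h(y_h)$ follows from the lower bound in Lemma~\ref{l:exp}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}, first part]
\textbf{Step 1.} By Theorem~\ref{t:FJM}(b), every subsequence has a further subsequence along which $y_h$ converges, up to translations, to a minimizer $y$ of $\JK$, and $h^{-2}E_h(y_h)\to\EK(y)$. If $\Lambda>1$, then $\JK(y)<0$ by Theorem~\ref{t:S1}. Rigid motions have $\JK\ge0$, so $y$ is not rigid and $\EK(y)>0$. This proves (iii). If $\Lambda\le1$, then $y$ is rigid by Theorem~\ref{t:S1}, and therefore $E_h(y_h)=o(h^2)$.

\step2 Let $\Lambda<1$, and suppose that $D_h=E_h(y_h)\gg h^4$ along a subsequence. Lemma~\ref{l:exp} gives $(u,v)\in\alin$ with $\cB(v)\le1$ and
\[
0\ge\limsup\frac{J_h(y_h)}{D_h}\ge1-\int_Sf\cdot u\ge1-\Lambda>0 ,
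\]
which is absurd. Hence $E_h(y_h)=O(h^4)$, and (i) follows from Lemma~\ref{l:conv}.
\end{proof}

\section{Infimum of \texorpdfstring{$\JV$}{JVK} at the critical load}\label{s:crit}

We now prove Theorem~\ref{t:inf} and complete the proof of Theorem~\ref{t:main}. Both rest on the following rigidity result, whose proof we give at the end of the section.

\begin{prop}\label{p:rigid}
Assume \eqref{P}. Let $v\in\adet$ and $N\in L^2(S;\R^{2\times2})$ satisfy
\begin{equation}\label{plate}
\int_S\bar Q(\nabla^2v,\nabla^2w)+N\nabla v\cdot\nabla w=0\qquad\text{for every }w\in W^{2,2}(S).
\end{equation}
Then $v$ is affine.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:inf}]
The case $\Lambda<1$ is contained in Theorem~\ref{t:main}(i). If $\Lambda\ge1$, Lemma~\ref{l:Lambda} provides $(u_0,v_0)\in\alin$ with $\cB(v_0)=1$ and $\JV(t^2u_0,tv_0)=(1-\Lambda)t^2$. This settles the case $\Lambda>1$.

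Let $\Lambda=1$, and suppose that $\inf\JV$ is finite. For $\varphi\in W^{1,2}(S;\R^2)$ and $w\in W^{2,2}(S)$ set
\[
G(\varphi,w)=\sym(\nabla\varphi+\nabla v_0\otimes\nabla w),\qquad \Phi(\varphi,w)=\frac1{12}\int_S\bar Q(\nabla^2v_0,\nabla^2w)-\int_Sf\cdot\varphi .
\]
The terms of order $t^2$ cancel in the following limit, and we find
\[
\inf\JV\le\lim_{t\to\infty}\JV\Big(t^2u_0+\varphi,\ tv_0+\frac wt\Big)=\frac12\int_S\bar Q(G(\varphi,w))+\Phi(\varphi,w).
\]
Both $G$ and $\Phi$ are linear. Applying the inequality to all multiples of $(\varphi,w)$, we obtain $|\Phi|\le C\|G\|_{L^2}$. By the Hahn--Banach theorem there is a symmetric $N\in L^2$ with $\Phi=-\frac1{12}\int_SN:G$. For $\varphi=0$ this is \eqref{plate} with $v=v_0$. Under \eqref{P}, Proposition~\ref{p:rigid} then contradicts $\cB(v_0)=1$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:main}]
If $\Lambda=1$ and \eqref{P} holds, then $\JV$ has no minimizer. By Lemma~\ref{l:conv}, no subsequence of $h^{-4}E_h(y_h)$ is bounded.
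\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:rigid}]
Suppose that $v$ is not affine. We look for a boundary point at which $v$ has a non-zero Hessian, and we show that this Hessian violates the natural boundary condition.

\step1 We parametrize a family of rulings. Since $\nabla v$ is continuous in $S$, we have $N\nabla v\in L^2_{\rm loc}$. Interior regularity for the constant coefficient elliptic equation \eqref{plate} gives $v\in W^{3,2}_{\rm loc}(S)$. Hence $\nabla v$ is $C^1$ along almost every line parallel to an axis. As $\det\nabla^2v=0$, the derivatives $\partial_{11}v$ and $\partial_{22}v$ cannot both vanish identically. After a rigid change of coordinates, and possibly a change of sign of $v$, we may assume that $0\in S$ and that
\[
p(s)=\nabla v(s,0)\ \text{ is of class }C^1,\qquad p_1'(s)\ge c>0\qquad\text{for }|s|<\delta .
\]
By Theorem~\ref{t:dev}(c), each point $(s,0)$ lies on a chord $\ell_s$ on which $\nabla v=p(s)$. Since $p$ is injective, these chords are pairwise disjoint and not horizontal. Let $d(s)=(a(s),1)$ be their directions. They cross a fixed disc about the origin without meeting, so $a$ is Lipschitz after reducing $\delta$.

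Set $\Psi(s,t)=(s,0)+t\,d(s)$, and let $\Psi(s,T(s))\in\partial S$ be the upper endpoint of $\ell_s$. The function $T$ is lower semicontinuous, so $D=\{|s|<\delta,\ 0<t<T(s)\}$ is open. For $s<s'$ the affine function $t\mapsto s'-s+t(a(s')-a(s))$ is positive for $0\le t<\min\{T(s),T(s')\}$. It follows that $\Psi$ is injective and locally bi-Lipschitz on $D$, with Jacobian $1+ta'(s)>0$. Differentiating $\partial_1v(\Psi(s,t))=p_1(s)$ and changing variables, we obtain
\[
\int_{-\delta}^{\delta}\int_0^{T(s)}\frac{p_1'(s)^2}{1+ta'(s)}\,dt\,ds=\int_{\Psi(D)}|\partial_{11}v|^2<\infty .
\]
The inner integral diverges if its denominator vanishes at $t=T(s)$. Therefore
\begin{equation}\label{nofocus}
j(s):=1+T(s)a'(s)>0\qquad\text{for a.e. }s .
\end{equation}

\step2 We select a ruling that meets $\partial S$ transversally. If $a$ is differentiable at $s$ and $j(s)>0$, there is an integer $k$ such that
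\[
|s-s'+T(s)(a(s)-a(s'))|\ge|s-s'|/k\qquad\text{whenever }|s-s'|\le1/k .
\]
The left-hand side is the horizontal distance from $X(s)=\Psi(s,T(s))$ to the line $L_{s'}$ that contains $\ell_{s'}$. By a countable decomposition we find a set $\Sigma$ of positive outer measure, on which \eqref{nofocus} holds, such that
\begin{equation}\label{anti}
\dist(X(s),L_{s'})\ge c|s-s'|\qquad\text{for all }s,s'\in\Sigma ,
\end{equation}
and such that $X(\Sigma)$ lies in a portion of $\partial S$ that is a Lipschitz graph.

Let $\tau$ be the independent variable of this graph. By \eqref{anti}, on $X(\Sigma)$ the parameter $s$ is a Lipschitz function of $\tau$; we extend this function to $\R$ as a Lipschitz function $\varsigma$. The following values of $\tau$ have a null image under $\varsigma$: those at which $\varsigma$ or the graph is not differentiable, those at which $\varsigma'=0$, and those that correspond to isolated points of $X(\Sigma)$. Hence there is $s_*\in\Sigma$ such that $x_*=X(s_*)$ is of none of these types. By \eqref{anti}, we have $\dist(x,L_{s_*})\ge c|x-x_*|$ along a sequence of points $x\in\partial S\setminus\{x_*\}$ tending to $x_*$. Thus $\partial S$ has an outer normal $n$ at $x_*$, and $L_{s_*}$ is not tangent to it. Since $\ell_{s_*}\subset S$, the vector $-d(s_*)$ belongs to the half-plane $H=\{z\cdot n<0\}$.

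\step3 We claim that, as $r\to0$,
\begin{equation}\label{blow}
\frac{\nabla v(x_*+rz)-p(s_*)}r\to Az:=\frac{z_1-a(s_*)z_2}{j(s_*)}\,p'(s_*)\qquad\text{locally uniformly in }z\in H .
\end{equation}
Let $z$ range over a compact subset of $H$, and set $t=T(s_*)+rz_2$. By the differentiability of $a$ at $s_*$ and the intermediate value theorem, the equation $\Psi(s,t)=x_*+rz$ has a solution
\[
s=s_*+r\,\frac{z_1-a(s_*)z_2}{j(s_*)}+o(r).
\]
The segment from $x_*+rz$ to $(s,0)$ consists of the points $x_*+rz-\lambda d(s_*)+O(r\lambda)$, with $0\le\lambda\le t$. For small $r$, the vectors $rz-\lambda d(s_*)+O(r\lambda)$ are non-zero and lie in a fixed closed cone contained in $H\cup\{0\}$. Hence the points with $\lambda\le\lambda_0$ belong to $S$, for some $\lambda_0>0$ independent of $r$. The other points are $O(r)$-close to a compact part of $\ell_{s_*}$, so they belong to $S$ too. Therefore $x_*+rz\in\ell_s$ and $\nabla v(x_*+rz)=p(s)$, which proves \eqref{blow}.

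The matrix $A$ has rank one. It is symmetric, since $Az$ is a limit of gradients. Hence $A=\pm b\otimes b$ with $b\ne0$.

\step4 We bound the rescaled Hessians up to the boundary. Fix a rectangle $\Pi$ centred at the origin and adapted to the graph, so that for small $r$ the sets $S_r^\rho=\rho\Pi\cap r^{-1}(S-x_*)$, $\rho=1,2$, are uniformly bi-Lipschitz images of a square. Define
\[
V_r(z)=r^{-2}\big(v(x_*+rz)-rp(s_*)\cdot z\big)-c_r,\qquad N_r(z)=rN(x_*+rz),
\]
where $c_r$ is such that $V_r$ has zero mean on a fixed disc compactly contained in $H\cap\Pi$. By \eqref{blow}, $V_r$ is bounded in $C^1$ on compact subsets of $H$. By the absolute continuity of the integral, $\|N_r\|_{L^2(S_r^2)}\to0$. For test functions supported in $2\Pi$, equation \eqref{plate} becomes
\begin{equation}\label{plater}
\int_{S_r^2}\bar Q(\nabla^2V_r,\nabla^2w)+N_r\big(p(s_*)+r\nabla V_r\big)\cdot\nabla w=0 .
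\end{equation}
Let $\phi(r)=\|\nabla^2V_r\|_{L^2(S_r^1)}$ and $Y_r=1+\phi(2r)$. From now on norms are taken on $S_r^2$. We have $\|\nabla^2V_r\|_{L^2}=2\phi(2r)$, so the Poincar\'e and Sobolev inequalities give $\|V_r\|_{W^{2,2}}+\|V_r\|_{W^{1,4}}\le CY_r$. Given $\eps>0$, there is a compact set $\mathcal K\subset H$ with $|S_r^2\setminus\mathcal K|\le\eps^4$ for small $r$. By H\"older's inequality, $\|V_r\|_{W^{1,2}}\le C_\eps+C\eps Y_r$.

We test \eqref{plater} with $\chi V_r$, where $\chi\in C_c^\infty(2\Pi;[0,1])$ equals $1$ on $\Pi$. This gives
\[
\phi(r)^2\le C\|V_r\|_{W^{2,2}}\|V_r\|_{W^{1,2}}+C\|N_r\|_{L^2}Y_r^2\le C_\eps Y_r+(C\eps+o(1))Y_r^2 .
\]
For a suitable $\eps$ we deduce that $\phi(r)^2\le C+\frac12\phi(2r)^2$ for all small $r$. Hence $\phi$ is bounded along a sequence $r=2^{-i}r_0$.

\step5 Along this sequence, $\chi_{S_r^1}\nabla^2V_r\rightharpoonup\chi_HA$ in $L^2(\Pi)$, by \eqref{blow} and Step~4. Passing to the limit in \eqref{plater}, we find for every $w\in C_c^\infty(\Pi)$
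\[
0=\int_H\bar Q(A,\nabla^2w)=\pm\bar Q(b\otimes b,n\otimes n)\int_{\partial H}\partial_nw .
\]
This contradicts \eqref{P}.
\end{proof}

\section{Dependence on the material at the critical load}\label{s:mat}

This section is devoted to Theorem~\ref{t:material}. We first show that $W$ can be stiffened or softened, without changing $Q$, by a relative amount that tends to zero arbitrarily slowly.

\begin{lemma}\label{l:pert}
Let $W$ be admissible and let $\eta_h\ge0$ tend to $0$ as $h\to0$. There are admissible densities $W^\pm$, which are functions of $W$ and have the same form $Q$, such that $\frac12W\le W^-\le W\le W^+\le\frac32W$ and
\[
E_h^+(y)\ge(1+\tfrac12\eta_h)E_h(y),\qquad E_h^-(y)\le(1-\tfrac12\eta_h)E_h(y)
\]
whenever $h$ is small and $2|S|h^4\le E_h(y)<\infty$. Here $E_h^\pm$ is the elastic energy with density $W^\pm$.
\end{lemma}

\begin{proof}
Choose $s_k\downarrow0$ such that $\eta_h\le2^{-k-3}$ for $h^4\le s_k$, and set
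\[
\omega(s)=\sum_{k\ge1}2^{-k-1}\frac s{s+s_k},\qquad \Theta(s)=\int_0^s\omega,\qquad W^\pm=W\pm\Theta(W),
\]
with $W^\pm=+\infty$ where $W=+\infty$. The function $\omega$ is continuous, increasing, concave and smooth for $s>0$. Moreover $\omega(0)=0$, $\omega<\frac12$, and $\omega(h^4)\ge\eta_h$ for small $h$. Near $\SO(3)$ we have $|DW|^2\le CW$. Since $s\omega'(s)\le\omega(s)$, it follows that $|D^2(\Theta(W))|\le C\omega(W)$. Thus $W^\pm$ is $C^2$ near $\SO(3)$ and has the same form $Q$. Finally, with $E=E_h(y)$, Jensen's inequality gives
\[
\int_\Omega\Theta(W(\nabla_hy))\ge|S|\,\Theta\Big(\frac E{|S|}\Big)\ge\frac E2\,\omega\Big(\frac E{2|S|}\Big)\ge\frac12\eta_hE.\qedhere
\]
\end{proof}

We write $J_h^\pm$ for the total energies with densities $W^\pm$.

\begin{proof}[Proof of Theorem~\ref{t:material}(i)]
Take $(u_0,v_0)\in\alin$ with $\cB(v_0)=1$ and $\JV(u_0,v_0)=0$. A diagonal argument with the recovery sequences for $(t^2u_0,tv_0)$ gives $t_h\to\infty$ and deformations $\hat y_h$ such that $J_h(\hat y_h)\le h^4$ and $E_h(\hat y_h)\ge\frac12t_h^2h^4$. Lemma~\ref{l:pert} with $\eta_h=1/t_h$ yields $J_h^-(\hat y_h)\le(1-\frac14t_h)h^4$. Hence $h^{-4}\inf J_h^-\to-\infty$, and the claim follows from Lemma~\ref{l:conv} applied to $W^-$.
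\end{proof}

In the next proof, the load has a cylindrical critical mode and also compresses a small region strongly. Developable functions cannot exploit this compression. Other functions can, but only as long as the cylindrical bending stays bounded.

\begin{proof}[Proof of Theorem~\ref{t:material}(ii)]
Let $S=(-4,4)^2$ and $W=\frac12\dist^2(\cdot,\SO(3))$. The Poisson ratio is zero, and $\bar Q(A)=|A|^2$ for symmetric $A$.

\step1 We construct the load. Let $\zeta(t)=1+\int_{-4}^t(16-s^2)^2\,ds$ and $\alpha=\zeta''/(12\zeta)$. Then $\zeta'>0$ in $(-4,4)$, and $\zeta'=\alpha=0$ at $\pm4$. An integration by parts gives the ground state identity
\[
\int_{-4}^4\big((z')^2+12\alpha z^2\big)=\int_{-4}^4\zeta^2\big((z/\zeta)'\big)^2\qquad\text{for }z\in W^{1,2}(-4,4).
\]
In particular $\int\alpha>0$. Let $B_\rho$ be the disc of radius $\rho$ about the origin, and $\Gamma=[-\frac52,\frac52]^2\setminus B_{3/2}$. Choose $\beta\in C_c^\infty(S)$ with $\beta\ge-1$, $\beta(0)<0$, $\beta\ge0$ outside $B_1$, and $\beta\ge4$ on $\Gamma$. Then $\int\beta\,dx_2\ge0$ for every $x_1$, and $\int_S\beta>0$. For $K>0$ set
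\[
\sigma=\alpha(x_1)\,e_1\otimes e_1+K\beta\,e_2\otimes e_2,\qquad f=-\operatorname{div}\sigma .
\]
Since $\sigma n=0$ on $\partial S$, we have $\int_Sf=0$, and $\sigma$ represents $f$ as in Section~\ref{s:stab}. The matrix $M=\int_S\sigma$ is positive definite, so $\orot=\{\Id\}$ by \eqref{FR}, and \eqref{C} holds. Moreover,
\begin{equation}\label{qex}
q(v)=\frac1{24}\int_S\Big(\zeta^2\big|\partial_1(\partial_1v/\zeta)\big|^2+2|\partial_{12}v|^2+|\partial_{22}v|^2\Big)+\frac K2\int_S\beta\,|\partial_2v|^2 .
\end{equation}
Let $v_0(x)=\int_0^{x_1}\zeta$ and $Z=\operatorname{span}\{1,v_0\}$. Adding an element of $Z$ to $v$ does not change $q(v)$. We claim that
\begin{equation}\label{star}
\text{if }v\in\adet\text{ or }\partial_{22}v=0,\text{ then }q(v)\ge0,\text{ with equality only for }v\in Z .
\end{equation}
By \eqref{qex} and $\int_S\beta>0$, it is enough to prove that $\int_S\beta|\partial_2v|^2\ge0$. This is clear if $\partial_{22}v=0$. For $v\in\adet$, by the layer cake formula, it is enough to prove that $\int_E\beta\ge0$ for every connected component $E$ of a set $\{|\partial_2v|>t\}$.

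By Theorem~\ref{t:dev}(c), each point of $\partial E\cap S$ lies on a chord on which $|\partial_2v|=t$. This chord does not meet $E$. So $E$ has a supporting line at every boundary point, and it is convex. Moreover $\bar E$ contains a point $z\in\partial S$. Otherwise a non-empty level set of $\nabla v$ in $E$ would be compact, and its point farthest from the origin would contradict Theorem~\ref{t:dev}(c). The map $x\mapsto(x+z)/2$ sends $E\cap B_1$ into $E\cap\Gamma$. Hence $|E\cap B_1|\le4|E\cap\Gamma|$ and $\int_E\beta\ge0$. This proves \eqref{star}. Since $v_0\in\adet$ is not affine and $q(v_0)=0$, we have $\Lambda=1$ for every $K>0$.

\step2 By \eqref{split},
\[
\cI(u,v):=\JV(u,v)+\tfrac12\|\sigma\|_{L^2}^2=q(v)+\tfrac12\|\cE(u,v)-\sigma\|_{L^2}^2 .
\]
We show that, for each $\gamma>0$, the quantities $\|\nabla v\|_{W^{1,2}}$ and $\|\cE(u,v)\|_{L^2}$ are bounded on $\{\cI\le-\gamma\}$. Take a sequence $(u_i,v_i)$ in this set, and write $v_i=c_i+t_iv_0+\rho_iw_i$, where $\rho_i\ge0$ and $w_i$ is a unit vector of $W^{2,2}(S)$ orthogonal to $Z$. With $\cE_i=\cE(u_i,v_i)$ we have
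\[
\rho_i^2q(w_i)+\tfrac12\|\cE_i-\sigma\|_{L^2}^2\le-\gamma .
\]
Hence $q(w_i)<0$, $\rho_i\ge c>0$ and $\|\cE_i\|_{L^2}\le C\rho_i$. Along a subsequence $w_i\rightharpoonup w$, where $w\perp Z$ and $q(w)\le0$. Also $w\ne0$, since otherwise $\cB(w_i)\le\cL(w_i)\to0$ and $w_i\to0$ strongly.

Suppose that $\lambda_i=|t_i|+\rho_i\to\infty$ and $(t_i,\rho_i)/\lambda_i\to(t,\rho)$. In the sense of distributions,
\[
-\curl\curl\cE_i=\det\nabla^2v_i=t_i\rho_i\,\zeta'\,\partial_{22}w_i+\rho_i^2\det\nabla^2w_i .
\]
Dividing by $\rho_i\lambda_i$ and passing to the limit, we get $t\zeta'\partial_{22}w+\rho\det\nabla^2w=0$. If $\rho=0$, then $\partial_{22}w=0$. If $\rho>0$, then $tv_0+\rho w\in\adet$. In both cases \eqref{star} gives $w\in Z$, a contradiction. Thus $\lambda_i$ is bounded, as required.

\step3 We show that $\inf\cI<0$ for large $K$. For fixed smooth $\varphi$ and $z$,
\begin{equation}\label{largeK}
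\lim_{K\to\infty}K^{-2}\cI(K\varphi,\sqrt Kz)=\frac12\int_S\beta|\partial_2z|^2+\frac12\|\cE(\varphi,z)-\beta\,e_2\otimes e_2\|_{L^2}^2 .
\end{equation}
Take $z\in C_c^\infty(\{\beta<0\})$ not identically zero, so that the first integral is negative. Integrating in $x_2$, we find $\varphi\in C^\infty(\bar S;\R^2)$ with
\[
\partial_2\varphi_2=\beta-\tfrac12|\partial_2z|^2,\qquad \partial_2\varphi_1=-\partial_1\varphi_2-\partial_1z\,\partial_2z .
\]
After subtracting a large multiple of $x_1$ from $\varphi_1$, we have $\cE(\varphi,z)=\beta\,e_2\otimes e_2-\frac14a^2e_1\otimes e_1$, with $a\in C^\infty(\bar S)$ positive. We remove the last term by one corrugation step of Nash--Kuiper type, as in \cite{LP}:
\[
z_k=z+\frac ak\sin(kx_1),\qquad \varphi_k=\varphi-\frac ak\sin(kx_1)\nabla z-\frac{a^2}{8k}\sin(2kx_1)\,e_1 .
\]
Then $\cE(\varphi_k,z_k)=\beta\,e_2\otimes e_2+O(1/k)$ and $\partial_2z_k=\partial_2z+O(1/k)$, uniformly in $S$. So the right-hand side of \eqref{largeK} is negative at $(\varphi_k,z_k)$ for some $k$.

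We fix $K$ such that $\inf\cI<0$. By Step~2, $\mu=\inf\JV$ is finite and negative, and for $\gamma=-\frac12\inf\cI$ there is $T_0>0$ such that
\begin{equation}\label{gap}
\JV(u,v)\ge\mu+\gamma\qquad\text{whenever }\EV(u,v)\ge T_0 .
\end{equation}

\step4 We pass to three dimensions. Let $T_1=T_0+\gamma$. For every fixed $T>T_1$ and all small $h$,
\begin{equation}\label{mid}
J_h(y)\ge(\mu+\tfrac12\gamma)h^4\qquad\text{whenever }T_1h^4\le E_h(y)\le Th^4 .
\end{equation}
Indeed, apply Lemma~\ref{l:exp} to a sequence that violates \eqref{mid}, and let $e=\lim h^{-4}E_h(y_h)$. We obtain a pair $(u,v)$ with $e\ge\max\{T_1,\EV(u,v)\}$ and
\[
\mu+\tfrac12\gamma\ge\JV(u,v)+e-\EV(u,v).
\]
The right-hand side is at least $\mu+\gamma$: by \eqref{gap} if $\EV(u,v)\ge T_0$, and by the choice of $T_1$ otherwise. This contradiction proves \eqref{mid}. Consequently \eqref{mid} also holds with $T=T_h$, for some $T_h\to\infty$.

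Next, there is $\eta_h\ge0$ with $\eta_h\to0$ such that
\begin{equation}\label{high}
J_h(y)\ge-\tfrac12\eta_hE_h(y)\qquad\text{whenever }T_hh^4\le E_h(y)<\infty .
\end{equation}
If not, there are $\eta>0$ and a sequence with $D_h=E_h(y_h)\gg h^4$ and $J_h(y_h)\le-\eta D_h$. By \eqref{apriori}, we may assume that $D_h/h^2$ has a finite limit. If the limit is positive, Theorem~\ref{t:FJM}(b) gives $y\in\aiso$ with $\JK(y)<0$. If it is zero, Lemma~\ref{l:exp} gives $(u,v)\in\alin$ with $\JV(u,v)<0$. Both are impossible, since $\Lambda=1$.

Let $W^+$ be the density of Lemma~\ref{l:pert} for this $\eta_h$. It is isotropic and has zero Poisson ratio. By \eqref{mid} and \eqref{high}, for small $h$ we have
\[
J_h^+(y)\ge\min\{\mu+\tfrac12\gamma,0\}\,h^4\qquad\text{whenever }E_h(y)\ge T_1h^4 .
\]
On the other hand, $\limsup h^{-4}\inf J_h^+\le\mu$ by Lemma~\ref{l:conv}. Therefore every quasi-minimizing sequence for $J_h^+$ satisfies $E_h^+(y_h)\le\frac32T_1h^4$ for small $h$. Lemma~\ref{l:conv}, applied to $W^+$, concludes the proof.
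\end{proof}

\appendix

\section{\texorpdfstring{$\Gamma$}{Gamma}-convergence and developable maps}\label{a:known}

The first theorem is due to Friesecke, James and M\"uller \cite{FJM02,FJM06}; see also \cite[Appendix A]{T}. Given $D_h\ge h^4$ and $\eps_h=\sqrt{D_h}/h$, the \emph{rescaled displacements} of a sequence $(y_h)$ are the maps $u_h\colon S\to\R^2$ and $v_h\colon S\to\R$ defined by
\[
\int_Iy_h\,dx_3=x+\eps_h^2u_h+\eps_hv_he_3 .
\]

\begin{teo}\label{t:FJM}
Let $W$ be admissible.
\begin{enumerate}[\rm(a)]
\item For every $y$ there is $R\in\SO(3)$ with $\|\nabla_hy-R\|_{L^2(\Omega)}\le Ch^{-1}E_h(y)^{1/2}$.
\item If $E_h(y_h)\le Ch^2$, then, up to translations and a subsequence, $y_h\to y\in\aiso$ in $W^{1,2}(\Omega;\R^3)$ and $\liminf h^{-2}E_h(y_h)\ge\EK(y)$. Every $y\in\aiso$ is the limit of a sequence with $h^{-2}E_h(y_h)\to\EK(y)$.
\item Let $D_h=h^4$ or $h^4\ll D_h\ll h^2$, and let $E_h(y_h)\le CD_h$. There are $R_h\in\SO(3)$ and $c_h\in\R^3$ such that, along a subsequence, the rescaled displacements of $R_h^Ty_h+c_h$ satisfy $u_h\rightharpoonup u$ and $v_h\to v$ in $W^{1,2}(S)$. Moreover $v\in W^{2,2}(S)$ and $\liminf E_h(y_h)/D_h\ge\EV(u,v)$. If $D_h\gg h^4$, then $(u,v)\in\alin$.
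\item Let $D_h=h^4$. For every $(u,v)\in W^{1,2}(S;\R^2)\times W^{2,2}(S)$ there is a sequence whose rescaled displacements converge to $(u,v)$ as in {\rm(c)}, and for which $h^{-4}E_h(y_h)\to\EV(u,v)$.
\end{enumerate}
\end{teo}

In the second theorem, (a) is \cite[Proposition 9]{FJM06}, and (b) can be found in \cite{FJM06,P}. Part (c) is due to Kirchheim \cite{K} and Pakzad \cite{P}; see also \cite{MP,JP}. Part (d) is the flat case of Litzinger's version of the fundamental theorem of surface theory \cite[Theorem 2]{Li}. The immersion given there is in $W^{2,2}_{\rm loc}$, and it belongs to $W^{2,2}(S)$ by (b). Parts (a) and (d) use that $S$ is simply connected.

\begin{teo}\label{t:dev}
\begin{enumerate}[\rm(a)]
\item A function $v\in W^{2,2}(S)$ belongs to $\adet$ if and only if $(u,v)\in\alin$ for some $u$.
\item If $y\in\aiso$, then $\partial_{ij}y=\II_{ij}\nu$ and $\det\II=0$ a.e.\ in $S$.
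\item Let $g=\nabla v$ with $v\in\adet$, or $g=\nabla y$ with $y\in\aiso$. Then $g$ is continuous in $S$. Every point of $S$ has a neighbourhood on which $g$ is constant, or lies on a chord on which $g$ is constant.
\item For every $v\in\adet$ there is $y\in\aiso$ with $\II=\nabla^2v$.
\end{enumerate}
\end{teo}

\section{Optimal rotations for compatible loads}\label{a:rot}

The general structure of $\orot$ is described in \cite{MM} and \cite[Appendix B]{T}. Under \eqref{C} it can be computed directly. Recall that $\Id\in\orot$.

\begin{lemma}\label{l:rot}
Assume \eqref{C}, and let $M=\int_Sf\otimes x\in\R^{2\times2}$. Then $M$ is symmetric and positive semidefinite, and $\tr M=m>0$. Moreover, $f\cdot b=0$ for $b\in\ker M$, $R^Tf=f$ for $R\in\orot$, and
\[
m-F(R)\ge c\dist^2(R,\orot)\qquad\text{for every }R\in\SO(3).
\]
\end{lemma}

\begin{proof}
Since $f$ is planar, $F(R)=M:R'$ and $m=\tr M$. The maximality of $\Id$ among the rotations about $e_3$ shows that $M$ is symmetric. Let $m_1\ge m_2$ be its eigenvalues, with orthonormal eigenvectors $b_1,b_2$. Then
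\begin{equation}\label{FR}
\tr M-F(R)=\tfrac12m_1|Rb_1-b_1|^2+\tfrac12m_2|Rb_2-b_2|^2 .
\end{equation}
The half-turn about $b_1$ gives $m_2\ge0$. If $m_1=0$, then $\orot=\SO(3)$ and \eqref{C} gives $f=0$, which is excluded. If $m_2>0$, then $\orot=\{\Id\}$ and the claims are immediate.

If $m_1>m_2=0$, then $\orot$ is the group of rotations about $b_1$. By \eqref{C}, $f$ is parallel to $b_1$, so $f\cdot b_2=0$ and $R^Tf=f$ on $\orot$. Given $R\in\SO(3)$, let $U$ be a rotation of least angle with $Ub_1=Rb_1$. Then $U^TR\in\orot$, and $\dist(R,\orot)\le|U-\Id|\le C|Rb_1-b_1|$.
\end{proof}

\end{document}
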